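\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\R}{Re}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mlog}{M_{\mathrm{log}}}
\newcommand{\mlog}{m_{\mathrm{log}}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the quantified Ingham theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chill and Seifert's quantified form of Ingham's Tauberian theorem, with the full range of constants. To estimate $f(t)$, we multiply $f$ by a power of a Fej\'er kernel which peaks at $t$ and vanishes at the origin, and then run the proof of the unquantified theorem. This yields one inequality which contains both the finitely differentiable and the analytic case. It requires no contour integrals, no specially constructed cut-off functions and no Leibniz expansion. The same weight handles a singularity at zero.
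\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Ingham's Tauberian theorem \cite{Ing} deduces the decay of a function from the boundary behaviour of its Laplace transform. Its quantified forms turn resolvent bounds into decay rates for operator semigroups, and hence for the energy of damped waves; see the survey \cite{CST}. We begin with the unquantified statement, whose proof we shall reuse.

Let $X$ be a complex Banach space and let $f:\RR_+\to X$ be bounded and measurable, where $\RR_+=[0,\infty)$. We always extend $f$ by zero to $\RR$. Write $\widehat f(\lambda)=\int_0^\infty\e^{-\lambda u}f(u)\,\dd u$ for $\R\lambda>0$, and $\F\chi(u)=\int_\RR\e^{-\ii us}\chi(s)\,\dd s$ for $\chi\in L^1(\RR)$, with the same convention for measures. Let $\Sigma$ be either $\emptyset$ or $\{0\}$. Following \cite{CS}, we call $F\in\Lloc(\RR\setminus\Sigma;X)$ a \emph{boundary function} of $\widehat f$ if
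$$\lim_{\alpha\to0+}\int_\RR\widehat f(\alpha+\ii s)\chi(s)\,\dd s=\int_\RR F(s)\chi(s)\,\dd s,\qquad\chi\in\Cc(\RR\setminus\Sigma).$$
By Fubini's theorem the integral on the left is $\int_0^\infty\e^{-\alpha u}f(u)\F\chi(u)\,\dd u$. So if $\F\chi$ is integrable, then
\begin{equation}\label{dual}
\int_\RR f(u)\F\chi(u)\,\dd u=\int_\RR F(s)\chi(s)\,\dd s.
\end{equation}
In particular, if $\varphi\in L^1(\RR)$ and $\F\varphi\in\Cc(\RR\setminus\Sigma)$, Fourier inversion gives
\begin{equation}\label{conv}
f*\varphi(t)=\frac1{2\pi}\int_\RR\e^{\ii st}F(s)\F\varphi(s)\,\dd s,
\end{equation}
and this tends to zero as $t\to\infty$ by the Riemann--Lebesgue lemma.

Fix, for the whole paper, any smooth $\psi:\RR\to[0,1]$ which equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. Then $\phi=\F^{-1}\psi$ is a Schwartz function with integral $1$. For $R>0$ put $\phi_R(u)=R\phi(Ru)$ and $\psi_R(s)=\psi(s/R)$, so that $\F\phi_R=\psi_R$.

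\begin{thm}[Ingham]\label{Ingham}
If $f:\RR_+\to X$ is bounded and Lipschitz continuous and $\widehat f$ has a boundary function $F\in\Lloc(\RR;X)$, then $f(t)\to0$ as $t\to\infty$.
\end{thm}

\begin{proof}
If a measurable function $g:\RR\to X$ and a point $t$ satisfy $\|g(u)-g(t)\|\le L|u-t|$ for all $u\in\RR$, then
\begin{equation}\label{smooth}
\|g(t)-g*\phi_R(t)\|\le\int_\RR\|g(t)-g(t-x/R)\|\,|\phi(x)|\,\dd x\le\frac LR\int_\RR|x\phi(x)|\,\dd x.
\end{equation}
This applies to $g=f$ and every $t\ge1$, with $L$ the larger of $\|f\|_\infty$ and the Lipschitz constant of $f$ on $\RR_+$. Since $f*\phi_R(t)\to0$ for each $R$ by \eqref{conv}, the result follows.
\end{proof}

This is Ingham's argument as presented in \cite{CS}. Batty and Duyckaerts \cite{BD} obtained a rate of decay when $\widehat f$ extends analytically across the imaginary axis, using the contour method of Newman and Korevaar; see also \cite{Ma,St18}. Chill and Seifert \cite{CS} showed that bounds on the derivatives of $F$ suffice, and their proof is to integrate by parts $k$ times in \eqref{conv}. In the analytic case $k$ must grow with $t$, and the difficulty lies in the derivatives which fall on the cut-off $\psi_R$. They deal with it by changing to a piecewise linear cut-off. This produces a sum of boundary terms, and also a slowly decaying kernel for which \eqref{smooth} has to be replaced by an oscillatory estimate. Stahn \cite{St17} takes a cut-off from the Denjoy--Carleman theorem and estimates the Leibniz expansion term by term. Debruyne \cite{De24}, whose results are considerably more general, constructs a sequence of cut-offs whose derivatives imitate those of an analytic function; the same construction underlies \cite{De26}.

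The aim of this note is to show that the cut-off need not be differentiated at all. We apply \eqref{smooth} to $g=wf$, where $w$ is an explicit weight with $|w|\le w(t)=1$ and a zero of high order at the origin. Because of this zero, the Fourier transform of $wf$ is the convolution of $F^{(k)}$ with a compactly supported measure of small mass. The outcome is inequality \eqref{key}, which is uniform in $k$, and both parts of the main theorem of \cite{CS} follow from it by substitution. This is carried out in Section~\ref{infty}. Sections~\ref{zero} and~\ref{both}, on which that proof does not depend, treat the two companion theorems of \cite{CS} in which $F$ is singular at zero.

The theorems themselves are those of \cite{CS}. So are the smoothing scheme, the choice of parameters up to constants, and the routine arguments for fixed $k$ in the last two sections. Powers of $\sin x/x$ are a classical tool, familiar from Jackson's kernels and from the repeated convolutions in \cite[Section~1.3]{Ho} on which the construction in \cite{De24} is based. What appears to be new is their use as a weight on $f$ which vanishes at the origin.

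The notation $A\lesssim B$ means that $A$ is at most a constant multiple of $B$. The constant never depends on $t$, $R$ or $r$. It depends on $k$ only in the arguments for parts (a), where $k$ is fixed.

\section{Main results}

\subsection{Singularity at infinity}\label{infty}

For a continuous non-decreasing function $M:\RR_+\to[1,\infty)$ and an integer $k\ge1$, put
\begin{equation}\label{Mdef}
\begin{aligned}
M_k(R)&=M(R)\big((1+R)^2M(R)\big)^{1/k},\\
\Mlog(R)&=M(R)\log\big((1+R)M(R)\big).
\end{aligned}
\end{equation}
These functions are continuous, strictly increasing and unbounded, so their inverses are defined for large arguments and tend to infinity. The main theorem is \cite[Theorem~2.1]{CS}.

\begin{thm}\label{thm_infty}
Let $f:\RR_+\to X$ be bounded and Lipschitz continuous, and let $F\in\Lloc(\RR;X)$ be a boundary function of $\widehat f$. Then $f(t)\to0$ as $t\to\infty$. With $M$ as above and $C>0$, one has the following rates.
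\begin{enumerate}[(a)]
\item If $k\ge1$, $F\in C^k(\RR;X)$ and
\begin{equation}\label{Ia}
\|F^{(j)}(s)\|\le CM(|s|)^{j+1},\qquad 0\le j\le k,
\end{equation}
for all $s\in\RR$, then $\|f(t)\|=O\big(1/M_k^{-1}(ct)\big)$ for every $c>0$.
\item If $F\in C^\infty(\RR;X)$ and
\begin{equation}\label{Ib}
\|F^{(j)}(s)\|\le Cj!\,M(|s|)^{j+1},\qquad j\ge0,
\end{equation}
for all $s\in\RR$, then $\|f(t)\|=O\big(1/\Mlog^{-1}(ct)\big)$ for every $c\in(0,1/2)$.
\end{enumerate}
\end{thm}

We first introduce the weight. Let $a$ be a positive integer multiple of $2\pi$, and let
$$S(y)=\frac{\sin ay}{ay}=\frac1{2a}\int_{-a}^a\e^{-\ii ys}\,\dd s.$$
Given $t>0$ and an integer $k\ge1$, put
$$w(u)=S\Big(\frac ut-1\Big)^{2k},\qquad q=1+\frac2a,\qquad b=\frac{2ak}t.$$
Since $|S|\le1$ and $|S'|\le a$, we have
\begin{equation}\label{w}
|w|\le w(t)=1\qquad\text{and}\qquad|w'|\le b.
\end{equation}

\begin{lem}\label{weight}
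Let $f\in L^\infty(\RR_+;X)$ and let $F\in C^k(\RR\setminus\Sigma;X)$ be a boundary function of $\widehat f$. If $\varphi$ is a Schwartz function with $|\F\varphi|\le1$, and $\supp\F\varphi+[-b,b]$ lies in a compact set $E\subset\RR\setminus\Sigma$, then
$$\|(wf)*\varphi(t)\|\le\Big(\frac qt\Big)^k\int_E\|F^{(k)}(s)\|\,\dd s.$$
\end{lem}

\begin{proof}
Multiply the identity $\frac1{y(y-1)^2}=\frac1{(y-1)^2}+\frac1y-\frac1{y-1}$ by $a^{-2}\sin^2ay$. As $\sin ay=\sin a(y-1)$, this gives
$$\frac{S(y-1)^2}{y}=S(y-1)^2+\frac{\sin ay}{a}\big(S(y)-S(y-1)\big).$$
Each of $S(y)$, $S(y-1)$ and $\sin ay$ is the Fourier transform of a measure on $[-a,a]$ of total variation $1$. Hence the left-hand side is the transform of a measure on $[-2a,2a]$ of total variation at most $q$. Taking $k$th powers and putting $y=u/t$, we find that $w(u)=u^k\F\nu(u)$ for a measure $\nu$ on $[-b,b]$ of total variation at most $(q/t)^k$.

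Now $\varphi(t-u)=\F\eta(u)$, where $\eta(s)=\frac1{2\pi}\e^{\ii st}\F\varphi(s)$. The smooth function $\chi=\nu*\eta$ is supported in $E$ and bounded by $(q/t)^k$, and
$$w(u)\varphi(t-u)=u^k\F\chi(u)=(-\ii)^k\F(\chi^{(k)})(u).$$
By \eqref{dual}, $(wf)*\varphi(t)=(-\ii)^k\int F\chi^{(k)}=\ii^k\int F^{(k)}\chi$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_infty}]
The first assertion is Theorem~\ref{Ingham}. Let $1\le k\le t$ and $R\ge4a$, so that $b\le2a\le R/2$. By \eqref{w},
$$\|w(u)f(u)-f(t)\|\le\|f(u)-f(t)\|+2a\|f\|_\infty|u-t|\lesssim|u-t|,\qquad u\in\RR.$$
Thus \eqref{smooth} with $g=wf$ gives
\begin{equation}\label{wsmooth}
\|f(t)-(wf)*\phi_R(t)\|\lesssim\frac1R.
\end{equation}
If $F\in C^k(\RR;X)$, Lemma~\ref{weight} with $\varphi=\phi_R$ and $E=[-R,R]$ now yields
\begin{equation}\label{key}
\|f(t)\|\lesssim\frac1R+\Big(\frac qt\Big)^k\int_{-R}^R\|F^{(k)}(s)\|\,\dd s,\qquad1\le k\le t,\quad R\ge4a,
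\end{equation}
with a constant independent of $k$. It remains to choose the parameters for large $t$.

(a) Take $a=2\pi$ and $R=M_k^{-1}(ct)$. Then $(1+R)^2M(R)^{k+1}=(ct)^k$, so the last term in \eqref{key} is at most $2C(q/t)^kRM(R)^{k+1}\le2C(qc)^k/R$.

(b) Fix $a$ so large that $2cq<1$, and take $R=\Mlog^{-1}(ct)$ and $k=\lfloor t/(qM(R))\rfloor$. Since $ct/M(R)=\log((1+R)M(R))\to\infty$, we have $1\le k\le t$ for large $t$. Stirling's formula gives $k!/k^k\lesssim\e^{-\theta(k+1)}$ for each fixed $\theta\in(0,1)$. With $\theta=2cq$ we obtain
\begin{equation}\label{Stirling}
k!\Big(\frac{qM(R)}t\Big)^k\le\frac{k!}{k^k}\lesssim\e^{-2ct/M(R)}=\frac1{(1+R)^2M(R)^2}.
\end{equation}
The last term in \eqref{key} is at most $2CRM(R)$ times the left-hand side of \eqref{Stirling}. Hence $\|f(t)\|\lesssim1/R$.
\end{proof}

\begin{rem}
\begin{enumerate}[(a)]
\item The mechanism is easiest to see with the cruder weight $w(u)=\sin^k(\pi u/2t)$. The Fourier transform of $wf$ is then a multiple of the $k$th difference of $F$ with step $\pi/t$, so one is iterating the half-period shift from the classical proof of the Riemann--Lebesgue lemma. For this weight \eqref{w} and Lemma~\ref{weight} hold with $q=\pi/2$ and $b=\pi k/2t$. This already gives part (a), and part (b) for $c<1/\pi$. The Fej\'er kernel serves to bring $q$ close to $1$.
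\item Inequality \eqref{key} involves only the integral of one derivative of $F$. In particular, \eqref{Ia} is needed only for $j=k$. Hypotheses of this integral type are studied systematically in \cite{De24}.
\end{enumerate}
\end{rem}

As in \cite{CS}, the theorem of Batty and Duyckaerts \cite{BD} follows at once.

\begin{cor}
Let $A$ generate a bounded $C_0$-semigroup $T$ on $X$. Assume that $\ii s-A$ is invertible and $\|(\ii s-A)^{-1}\|\le M(|s|)$ for all $s\in\RR$, with $M$ as above. Then $\|T(t)A^{-1}\|=O\big(1/\Mlog^{-1}(ct)\big)$ as $t\to\infty$ for every $c\in(0,1/2)$.
\end{cor}

\begin{proof}
The function $f(t)=T(t)A^{-1}$ is bounded and Lipschitz continuous in the operator norm. Its Laplace transform has the boundary function $F(s)=(\ii s-A)^{-1}A^{-1}$, and $F^{(j)}(s)=(-\ii)^jj!\,(\ii s-A)^{-j-1}A^{-1}$ satisfies \eqref{Ib}.
\end{proof}

\subsection{Singularity at zero}\label{zero}

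From now on $\Sigma=\{0\}$. In the terminology of \cite{CS}, a bounded continuous function $f:\RR_+\to X$ is \emph{asymptotically regular} if
\begin{equation}\label{reg}
\|f(t)-f*\varphi(t)\|\lesssim1/t,\qquad t>0,
\end{equation}
for some $\varphi\in L^1(\RR)$ whose Fourier transform belongs to $W^{1,1}(\RR)\cap\Cc(\RR)$ and equals $1$ near zero. For a continuous non-increasing function $m:(0,1]\to[1,\infty)$ and $k\ge1$, put
$$m_k(r)=m(r)\Big(\frac{m(r)}r\Big)^{1/k},\qquad\mlog(r)=m(r)\log\Big(1+\frac{m(r)}r\Big).$$
The inverses of these functions are defined for large arguments and tend to zero. The next result is \cite[Theorem~2.9]{CS}.

\begin{thm}\label{thm_zero}
Let $f:\RR_+\to X$ be asymptotically regular with bounded primitive, and let $F\in\Lloc(\RR\setminus\{0\};X)$ be a boundary function of $\widehat f$. Then $f(t)\to0$ as $t\to\infty$. With $m$ as above and $C>0$, one has the following rates.
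\begin{enumerate}[(a)]
\item If $k\ge1$, $F\in C^k(\RR\setminus\{0\};X)$ and
\begin{equation}\label{Za}
\|F^{(j)}(s)\|\le C|s|^{k-j}m(|s|)^{k+1},\qquad0<|s|\le1,\ 0\le j\le k,
\end{equation}
then $\|f(t)\|=O\big(m_k^{-1}(ct)+1/t\big)$ for every $c>0$.
\item If $F\in C^\infty(\RR\setminus\{0\};X)$ and
\begin{equation}\label{Zb}
\|F^{(j)}(s)\|\le Cj!\,|s|\,m(|s|)^{j+1},\qquad0<|s|\le1,\ j\ge0,
\end{equation}
then $\|f(t)\|=O\big(\mlog^{-1}(ct)+1/t\big)$ for every $c\in(0,1)$.
\end{enumerate}
\end{thm}

The estimate for the low frequencies will be needed twice, so we state it separately.

\begin{lem}\label{low}
Let $f\in L^\infty(\RR_+;X)$ have bounded primitive, and let $F\in\Lloc(\RR\setminus\{0\};X)$ be a boundary function of $\widehat f$. Then $\|f*\phi(t)\|\to0$ as $t\to\infty$. If $F$ and $c$ are as in part (a) or (b) of Theorem~\ref{thm_zero}, this norm is $O(m_k^{-1}(ct))$ or $O(\mlog^{-1}(ct)+1/t)$, respectively.
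\end{lem}

\begin{proof}
Integrating by parts against the primitive of $f$ shows that $\|\int fh\|\lesssim\|h'\|_1$ for Schwartz functions $h$. In view of \eqref{w}, it follows that
\begin{equation}\label{prim}
\|f*\phi_r(t)\|\lesssim r\qquad\text{and}\qquad\|(wf)*\phi_r(t)\|\lesssim r+b,\qquad r,t>0.
\end{equation}
For each $r$ we have $f*(\phi-\phi_r)(t)\to0$ by \eqref{conv}, and the first assertion follows. In the rest of the proof $t$ is large.

(a) Let $r=m_k^{-1}(ct)$. The function $\Psi=\psi-\psi_{4r}$ is supported in $\{r\le|s|\le1\}$ and satisfies $|\Psi^{(j)}(s)|\lesssim|s|^{-j}$ for $0\le j\le k$. So \eqref{Za} gives $\|(F\Psi)^{(k)}\|_\infty\lesssim m(r)^{k+1}=r(ct)^k$. After $k$ integrations by parts in \eqref{conv} we get $\|f*(\phi-\phi_{4r})(t)\|\lesssim r$, and hence $\|f*\phi(t)\|\lesssim r$ by \eqref{prim}.

(b) Assume first that $m(s)\ge1/s$ for all $s\in(0,1]$. Fix $a$ so that $cq<1$, and take $r=\mlog^{-1}(ct)$ and $k=\lfloor t/(qm(r))\rfloor$. Then $k\ge1$ and $b\le2ar$. With $\rho=16ar$, write
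$$f*\phi=\big((1-w)f\big)*\phi+(wf)*\phi_\rho+(wf)*(\phi-\phi_\rho).$$
At the point $t$ the first two terms are $O(r)$, by $|1-w(u)|\le b|u-t|$ and by \eqref{prim}. Since $\psi-\psi_\rho$ is supported in $\{4ar\le|s|\le\frac12\}$, Lemma~\ref{weight} applies to the third term with $E=\{r\le|s|\le1\}$. Using Stirling's formula as in \eqref{Stirling}, now with $\theta=cq$, we bound that term by
$$2Cm(r)\,k!\Big(\frac{qm(r)}t\Big)^k\lesssim m(r)\e^{-ct/m(r)}=\frac{m(r)}{1+m(r)/r}\le r.$$

Suppose instead that $m(s_0)<1/s_0$ for some $s_0$. By \eqref{Zb}, $F$ is real-analytic for $0<|s|<1$, and its Taylor series at $\pm s_0$ have radius of convergence at least $1/m(s_0)>s_0$. Therefore $F$ and $F'$ are bounded for $0<|s|\le1$. Apply \eqref{conv} to $\phi-\phi_r$ and let $r\to0$. By \eqref{prim} we obtain $f*\phi(t)=\frac1{2\pi}\int\e^{\ii st}F(s)\psi(s)\,\dd s$, which is $O(1/t)$ by one integration by parts on each half-line.
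\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_zero}]
Let $\varphi$ be as in \eqref{reg}. Then $\F\varphi-\psi$ lies in $W^{1,1}(\RR)$ and has compact support in $\RR\setminus\{0\}$. By \eqref{conv}, $f*(\varphi-\phi)(t)$ tends to zero, and it is $O(1/t)$ when $F\in C^1(\RR\setminus\{0\};X)$. All the assertions now follow from \eqref{reg} and Lemma~\ref{low}.
\end{proof}

\subsection{Singularities at zero and infinity}\label{both}

We finish with \cite[Theorem~2.13]{CS}, whose proof is omitted in that paper. Let $m$ be as in Section~\ref{zero}, let $M:[1,\infty)\to[1,\infty)$ be continuous and non-decreasing, and define $M_k$ and $\Mlog$ by \eqref{Mdef}.

\begin{thm}
Let $f:\RR_+\to X$ be bounded and Lipschitz continuous with bounded primitive, and let $F\in\Lloc(\RR\setminus\{0\};X)$ be a boundary function of $\widehat f$. Then $f(t)\to0$ as $t\to\infty$, and one has the following rates.
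\begin{enumerate}[(a)]
\item If $k\ge1$ and $F\in C^k(\RR\setminus\{0\};X)$ satisfies \eqref{Za}, as well as \eqref{Ia} for $|s|\ge1$, then for every $c>0$
$$\|f(t)\|=O\bigg(m_k^{-1}(ct)+\frac1{M_k^{-1}(ct)}\bigg).$$
\item If $F\in C^\infty(\RR\setminus\{0\};X)$ satisfies \eqref{Zb}, as well as \eqref{Ib} for $|s|\ge1$, then for every $c\in(0,1/2)$
$$\|f(t)\|=O\bigg(\mlog^{-1}(ct)+\frac1{\Mlog^{-1}(ct)}+\frac1t\bigg).$$
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{low} we need only estimate $f(t)-f*\phi(t)$. We have $\|f(t)-f*\phi_R(t)\|\lesssim1/R$ for $t\ge1$ by \eqref{smooth}, and $f*(\phi_R-\phi)(t)\to0$ for each $R$ by \eqref{conv}. This proves the first assertion. Now let $t$ be large.

(a) Take $R=M_k^{-1}(ct)$. The function $\psi_R-\psi$ is supported in $\{\frac14\le|s|\le R\}$, and its derivatives up to order $k$ are bounded uniformly in $R\ge1$. So $k$ integrations by parts in \eqref{conv} give $\|f*(\phi_R-\phi)(t)\|\lesssim t^{-k}RM(R)^{k+1}\lesssim1/R$.

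(b) Choose $a$, $R$ and $k$ as in the proof of Theorem~\ref{thm_infty}(b), put $\rho=4(2a+1)$, and write
$$f-f*\phi=\big(f-(wf)*\phi_R\big)+(wf)*(\phi_R-\phi_\rho)+\big((w-1)f\big)*\phi_\rho+f*(\phi_\rho-\phi).$$
We evaluate each term at $t$. The first is $O(1/R)$ by \eqref{wsmooth}. So is the second, by Lemma~\ref{weight} with $E=\{1\le|s|\le R\}$ and by \eqref{Stirling}. The third is $O(1/t)$, because $k\le t$ and
$$0\le1-w(u)\le2k\big(1-S(u/t-1)\big)\le\frac{ka^2(u-t)^2}{3t^2}.$$
The fourth is $O(1/t)$ by one integration by parts in \eqref{conv}.
\end{proof}

\end{document}
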